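\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\clos}{clos}
\DeclareMathOperator{\beg}{begin}
\DeclareMathOperator{\ennd}{end}
\DeclareMathOperator{\const}{const}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{define}[theorem]{Definition}

\begin{document}

\title{Coexact $1$-Laplacian spectral gap and growth:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{Keywords: Hodge Laplacian, spectral gap, growth of groups, ends.}
\footnotetext{MSC 2020 Primary: 58J50; Secondary: 20F65.}}

\renewcommand{\abstractname}{}
\begin{abstract}
Let $\Gamma$ be an infinite finitely presented group, and let $\Delta_1$ be the Hodge Laplacian on the edges of its Cayley complex. Dubashinskiy proved that if $\Delta_1$ has a spectral gap on the $\ell^2$-closure of the finite cycles, then $\Gamma$ has exponential growth or is virtually $\mathbb Z$.

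We give a short elementary proof. A supremum norm estimate, independent of the length of a cycle, allows us to replace the construction of well-embedded loops by one geodesic segment closed up by an arbitrary detour. For groups with one end we also get an explicit lower bound on the growth rate.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}
\label{sec:intro}

Let $\Gamma$ be an infinite group with a finite generating set $S$, and let $G=(\Gamma,E)$ be its oriented Cayley graph. Paths, distances and connected components in $G$ disregard the orientation. Fix an integer $D\ge1$, attach an oriented polygon to every cycle of length at most $D$, and let $F$ be the set of these faces. For a finitely presented group one takes $D$ large enough to make the complex simply connected. Our argument works for every $D$.

Real functions on $\Gamma$, $E$ and $F$ are called $0$-, $1$- and $2$-\emph{cochains}. The usual coboundary and boundary operators $d$ and $\partial$ are bounded and mutually adjoint on the $\ell^2$-spaces, and $\partial\partial=0$. In degree zero, $du(e)=u(\ennd e)-u(\beg e)$. A path $\gamma$ from $x$ to $y$ defines a $1$-cochain $f_\gamma$ counting its signed passages through each edge. We have $\partial f_\gamma=\delta_y-\delta_x$, and $|f_\gamma|\le1$ if $\gamma$ is simple.

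A \emph{finite cycle} is a finitely supported $1$-cochain $z$ with $\partial z=0$. Put
$$
\ell^2_{0,c}(E):=\clos_{\ell^2(E)}\{\text{finite cycles}\}.
$$
On this space the Hodge Laplacian $\Delta_1=\partial d+d\partial$ equals $\partial d$. The space is invariant, because $\partial d$ takes finitely supported $1$-cochains to finite cycles.

\begin{define}
The graph $G$ has a \emph{coexact spectral gap} $\eps>0$ if
$$
\spec\bigl(\Delta_1|_{\ell^2_{0,c}(E)}\bigr)\subset[\eps,+\infty).
$$
\end{define}

We give a new proof of the following result. As in the original, the group is understood to be infinite; finite groups have a gap for trivial reasons.

\begin{theorem}[{Dubashinskiy \cite[Theorem 1.5]{D25}}]
\label{th:main}
Let $\Gamma$ be an infinite finitely presented group whose Cayley graph has a coexact spectral gap. Then $\Gamma$ has exponential growth or is virtually infinite cyclic.
\end{theorem}

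The model for this statement is Kesten's theorem \cite{K59}: a gap for the Laplacian on vertices is equivalent to non-amenability, and so forces exponential growth. Hua, Lin, Wang and Zhang \cite{HLWZ26} have since shown that the solvable Baumslag--Solitar groups $\mathrm{BS}(1,k)$, $k\ge2$, have no coexact gap. Thus the converse of Theorem~\ref{th:main} is false. They conjecture that ``exponential growth'' may be replaced by ``non-amenability'' in the theorem. We do not address that conjecture.

As in \cite{D25}, we begin by reducing to the case of one end. The number of \emph{ends} of $\Gamma$ is the supremum, over all balls in $G$, of the number of infinite components of the complement of the ball. It is at least one. By Hopf's classical theorem, \emph{a finitely generated group with exactly two ends is virtually infinite cyclic} (\cite{H44}, or \cite[Theorem I.8.32]{BH99}). This is the only result on groups that we quote. A group with three or more ends has exponential growth; a few lines proving this well-known fact are in the Appendix. So we may assume that $\Gamma$ has one end.

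Write $B(v,r)$ for the set of vertices at distance at most $r$ from $v$, and $o$ for the identity of $\Gamma$. For $X\subset\Gamma$, let $E(X)$ be the set of edges with both endpoints in $X$. A $1$-cochain is \emph{carried by} $X$ if it vanishes off $E(X)$. All the geometry we need is in the next lemma.

\begin{lemma}[on a detour]
\label{lemma:detour}
Suppose that $\Gamma$ has one end, and let $r\ge1$ be an integer. There are vertices $x,y$ and simple paths $\alpha,\beta$ from $x$ to $y$ such that:
\begin{enumerate}
\item $\beta$ avoids $B(o,3r+1)$;
\item if a $1$-cochain $g$ is carried by the $r$-neighborhood of $\alpha$ and $\partial g=\delta_y-\delta_x$, then
$$
\sum_{e\in E(B(o,2r+1))}|g(e)|\ge1.
$$
\end{enumerate}
\end{lemma}

Let us compare our proof with that of \cite{D25}, the only earlier one known to us. We keep its basic idea. A polynomial in $\Delta_1$ makes a loop exponentially small, spreads it over a controlled distance only, and preserves its flux through cross-sections. In \cite{D25} smallness is measured in $\ell^2$, so the bound contains the square root of the length of the loop. To compensate, flux has to be collected along the whole loop, which must therefore be well embedded everywhere. Most of that proof is spent on constructing such loops, by means of a binary tree of geodesic perpendiculars and a shrinking procedure. A cyclic coordinate is then built on a neighborhood of the loop.

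We measure smallness in $\ell^\infty$, and then the length of the loop drops out (Lemma~\ref{lemma:decay}). One cross-section is now enough. The loop has to be straight near a single point and may do anything elsewhere, so none of these constructions is needed.

The tools themselves have precedents. Exponential decay via polynomials in a local operator appears in \cite{DMS84}. Passing from $\ell^2$ to $\ell^1$ and $\ell^\infty$ under subexponential growth is the principle behind the $p$-independence of spectra; see Sturm \cite{S93} and, for discrete Hodge Laplacians, Bartmann and Keller \cite{BK26}. Gournay \cite[Remark 2.11]{G22} derives a related obstruction, for the $\ell^1$ cut and cycle spaces of one-ended groups, from Lipschitz harmonic functions. A geodesic with a path avoiding its midpoint is the configuration in Manning's bottleneck criterion \cite{M05}. Our proof of Theorem~\ref{th:main} uses no result from these papers or from \cite{D25}.

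\medskip

Section~\ref{sec:detour} contains the proof of Lemma~\ref{lemma:detour}, and Section~\ref{sec:spectral} completes the proof of Theorem~\ref{th:main}. Section~\ref{sec:examples} illustrates the argument. The Appendix treats groups with three or more ends.

\medskip

\noindent{\bf Some notation.} We write $\|\cdot\|_p$ for $\ell^p$-norms, $\langle\cdot,\cdot\rangle$ for the standard pairing, and $\delta_v$, $\delta_e$ for the indicators of a vertex and of an edge. Put
$$
b(r):=\card E(B(o,r)),\qquad \omega:=\lim_{r\to\infty}\bigl(\card B(o,r)\bigr)^{1/r}\ge1.
$$
The limit exists by submultiplicativity, and exponential growth means $\omega>1$. Every ball of radius $r$ has $b(r)$ edges, and $b(r)\le\card S\cdot\card B(o,r)$.

\section{A geodesic and a detour}
\label{sec:detour}

\noindent{\bf Proof of Lemma~\ref{lemma:detour}.}
The complement of $B(o,3r+1)$ has finitely many components, and exactly one of them is infinite. Choose $L$ so that this component contains all the vertices at distance $L$ from $o$. Since $\Gamma$ is infinite, there is a geodesic $\alpha$ of length $2L$, and after a translation its midpoint is $o$. Its endpoints $x,y$ lie in the infinite component. Join them there by any simple path $\beta$. This gives the first assertion.

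For the second, let $u$ be the indicator of $\{v\in\Gamma:\dist(x,v)\ge L\}$. Since $g$ is finitely supported,
$$
\sum_{e\in E}g(e)\,du(e)=\langle\partial g,u\rangle=u(y)-u(x)=1.
$$
As $|du|\le1$, it suffices to show that every edge $e$ with $g(e)\,du(e)\ne0$ belongs to $E(B(o,2r+1))$. Such an edge has an endpoint $v$ with $\dist(x,v)=L$, and $\dist(v,p)\le r$ for some vertex $p$ of $\alpha$. Because $\alpha$ is a geodesic from $x$ through $o$,
$$
\dist(p,o)=|\dist(x,p)-L|=|\dist(x,p)-\dist(x,v)|\le r.
$$
Hence $\dist(v,o)\le2r$, as required. $\blacksquare$

\section{Spectral argument}
\label{sec:spectral}

Let $\eps$ be a coexact spectral gap. Fix $M>\eps$ with $M\ge\|\partial d\|_{\ell^2(E)\to\ell^2(E)}$, and put
$$
T:=I-\frac1M\,\partial d,\qquad \theta:=1-\frac{\eps}{M}\in(0,1).
$$
The operator $T$ is self-adjoint on $\ell^2(E)$, with $0\le T\le I$. It has three further properties.
\begin{itemize}
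\item[(a)] $\partial Tf=\partial f$, because $\partial\partial=0$.
\item[(b)] If $f$ is carried by $X$, then $T^mf$ is carried by the $Dm$-neighborhood of $X$. Indeed, $\partial df$ can be non-zero only on edges that share a face with an edge from the support of $f$.
\item[(c)] $\|T^mz\|_2\le\theta^m\|z\|_2$ for every finite cycle $z$, because the spectrum of $T$ on the invariant subspace $\ell^2_{0,c}(E)$ lies in $[0,\theta]$.
\end{itemize}

\begin{lemma}[on uniform decay]
\label{lemma:decay}
For every finite cycle $z$ and every $n\ge1$,
$$
\|T^nz\|_\infty\le\|z\|_\infty\sum_{m\ge n}\theta^m\sqrt{b(Dm+D+1)}.
$$
\end{lemma}

\noindent{\bf Proof.}
Fix an edge $e$ and put $w:=(I-T)\delta_e$. Then $\|w\|_2\le1$, and $w$ is a finite cycle by (a) and (b). By (b), $T^mw$ is carried by $B(\beg e,Dm+D+1)$. So (c) and the Cauchy--Schwarz inequality give
$$
\|T^mw\|_1\le\theta^m\sqrt{b(Dm+D+1)}.
$$
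Also $T^mz\to0$ in $\ell^2(E)$ by (c). Telescoping and using the self-adjointness of $T$, we get
$$
(T^nz)(e)=\sum_{m\ge n}\langle T^mz-T^{m+1}z,\delta_e\rangle=\sum_{m\ge n}\langle z,T^mw\rangle.
$$
It remains to use $|\langle z,T^mw\rangle|\le\|z\|_\infty\|T^mw\|_1$. $\blacksquare$

\medskip

\noindent{\bf Proof of Theorem~\ref{th:main}.}
As explained in the Introduction, we may assume that $\Gamma$ has one end. Given $n\ge1$, take $\alpha$ and $\beta$ from Lemma~\ref{lemma:detour} with $r=Dn$. Then $z:=f_\alpha-f_\beta$ is a finite cycle with $\|z\|_\infty\le2$.

By (a) and (b), the second assertion of Lemma~\ref{lemma:detour} applies to $g:=T^nf_\alpha$. By (b) and the first assertion, $T^nf_\beta$ vanishes on $E(B(o,2r+1))$, so $g=T^nz$ on this set. Lemma~\ref{lemma:decay} now yields
\begin{equation}
\label{eq:key}
1\le\sum_{e\in E(B(o,2r+1))}|(T^nz)(e)|\le2\,b(2Dn+1)\sum_{m\ge n}\theta^m\sqrt{b(Dm+D+1)}.
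\end{equation}

Suppose that $\theta\,\omega^{5D/2}<1$, and pick $\kappa>\omega$ with $\theta\,\kappa^{5D/2}<1$. Then $b(t)\le\const\cdot\kappa^t$ for all $t$. The right-hand side of \eqref{eq:key} is therefore at most $\const\cdot(\theta\,\kappa^{5D/2})^n$, which tends to $0$ as $n\to\infty$. This contradiction shows that
\begin{equation}
\label{eq:rate}
\omega\ge\Bigl(1-\frac{\eps}{M}\Bigr)^{-2/(5D)}>1,
\end{equation}
so $\Gamma$ has exponential growth. $\blacksquare$

\medskip

\noindent{\bf Remark.} The group action is hardly used. Let $G$ be any connected graph of bounded degree with a coexact spectral gap, and let $b(r)$ be the largest number of edges in a ball of radius $r$. Suppose that $b(r)^{1/r}\to1$, and fix $n$ for which the right-hand side of \eqref{eq:key} is less than $1$. Homogeneity and one-endedness served only to find $\alpha$ and $\beta$. Hence our argument shows that every path joining the endpoints of a geodesic of even length passes within distance $3Dn+1$ of its midpoint. A connected graph with this bottleneck property is quasiisometric to a tree (\cite[Theorem 4.6]{M05}; see \cite[Section 4]{BS23} for the version for graphs). So $G$ is quasiisometric to a tree.

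\section{Examples}
\label{sec:examples}

The standard Cayley graph of $\mathbb Z$ has no non-zero finite cycles, so the gap condition holds vacuously. Here no detour exists, which accounts for the exceptional case in Theorem~\ref{th:main}.

In $\mathbb Z^k$ with $k\ge2$, take $L=3r+2$. Let $\alpha$ be the segment $[-L,L]$ of a coordinate axis, and let $\beta$ consist of the other three sides of a coordinate rectangle of height $L$ over $\alpha$. The function $b$ grows polynomially, so \eqref{eq:key} fails for large $n$ whatever $\theta<1$ is. Thus there is no gap.

Fundamental groups of closed orientable surfaces of genus at least two have one end and do have a gap \cite[Proposition 5.4]{D25}. In particular, the hypotheses leading to \eqref{eq:rate} can be satisfied.

\section{Appendix: three or more ends}
\label{sec:appendix}

The following fact is folklore. We include a proof so that Stallings' theorem is not needed.

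\begin{lemma}
If the complement of $B(o,R)$ has at least three infinite components for some integer $R\ge0$, then $\Gamma$ has exponential growth.
\end{lemma}

\noindent{\bf Proof.}
Call the infinite components of the complement of $B(v,R)$ the \emph{branches} at $v$. There are at least three at every vertex. Put $\rho:=2R+1$.

A branch $U$ at $v$ contains a vertex $v'$ with $\dist(v,v')=\rho$. The balls $B(v,R)$ and $B(v',R)$ are connected and disjoint. Hence $B(v',R)\subset U$, and at least two branches at $v'$ miss $B(v,R)$. The union of either of them with $B(v',R)$ is connected and misses $B(v,R)$, so both lie in $U$. By induction on $j\ge0$, every branch at every vertex $v$ contains at least $2^j$ vertices of $B(v,(j+1)\rho)$. Thus $\omega\ge2^{1/\rho}$. $\blacksquare$

\end{document}
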